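\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,theorem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
{\theorembodyfont{\normalfont}\newtheorem{remark}[theorem]{Remark}}
\numberwithin{equation}{section}
\newcommand{\bR}{{\mathbb R}}
\newcommand{\bN}{{\mathbb N}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\bC}{{\mathbb C}}
\newcommand{\cR}{{\cal R}}
\newcommand{\cE}{{\cal E}}
\newcommand{\cO}{{\cal O}}
\newcommand{\LA}{\langle}
\newcommand{\RA}{\rangle}
\newcommand{\pa}{\partial}
\newcommand{\vep}{\varepsilon}
\newcommand{\vv}{\varphi}
\newcommand{\Proof}{\noindent{\bf Proof.} }
\newcommand{\qed}{\hfill$\Box$\medskip}
\newcommand{\bul}{\par\noindent$\bullet$ }

\begin{document}
\title{The Non-Trapping Degree\\ as the Index of a Vector Field}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

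\begin{abstract}
Knauf and Krapf computed the degree of classical potential scattering at
non-trapping energies. They also showed that, for a regular potential, the
boundary of Hill's region is then empty or a sphere.

We give a shorter proof. Launch a particle in a fixed direction from every
point of Hill's region and record its final direction. The scattering degree
is the degree at infinity of the resulting vector field. For regular
potentials one homotopy, given by the flow itself, then yields both the
degree and the homotopy type of Hill's region. For singular potentials the
degree is read off from a Laplace--Runge--Lenz vector.
\end{abstract}

%
\section{Introduction}
%
A classical particle in a decaying potential $V$ on $\bR^d$ obeys
$\ddot q=-\nabla V(q)$. An energy $E>0$ is {\em non-trapping} if no particle
of that energy arrives from infinity and then stays in a bounded region. For
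such $E$ and a fixed initial direction, the final direction is a continuous
function of the impact parameter. Its mapping degree $\deg(E)$ was introduced
by Knauf \cite{Kn}.

Let $\cR$ be the unbounded part of Hill's region $\{V\le E\}$. We prove the
main result of Knauf and Krapf \cite[Thms.\ 3.1, 4.3 and 6.1]{KK}:

\begin{theorem}\label{thm:main}
Let $E$ be a non-trapping energy of a long range $C^2$ potential $V$ in
dimension $d\ge2$.
\begin{enumerate}
\item
If $V$ is regular, then either $\pa\cR=\emptyset$ and $\deg(E)=0$, or
$\pa\cR$ is homeomorphic to $S^{d-1}$ and $\deg(E)=1$.
\item
If $V$ has an attracting singularity of order $2n/(n+1)$, $n\in\bN$, then
$\deg(E)=-n$ for even $d$, and $\deg(E)=\frac12(1-(-1)^n)$ for odd $d$.
\end{enumerate}
\end{theorem}
The case $d=1$ is elementary, see Remark \ref{rem:one}.

The proof in \cite{KK} follows the orbits coming from infinity. We start the
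particles inside $\cR$ instead. Their final directions form a continuous unit
vector field $f$ on $\cR$, and in Sect.\ \ref{sect:LRP} we identify $\deg(E)$
with the degree of $f$ on a large sphere.

For regular potentials a few lines then suffice (Sect.\ \ref{sect:reg}). If
$\cR=\bR^d$, the degree vanishes. Otherwise the flow shows that
$f:\cR\to S^{d-1}$ is a homotopy equivalence of degree one. This replaces the
interpolation between position and momentum in \cite[Sect.\ 3]{KK}, and needs
no knowledge of $\pa\cR$. For singular potentials we compute the index of $f$
at the singularity, in all dimensions and for all perturbations at once
(Sect.\ \ref{sect:sing}).

In Sect.\ \ref{sect:sphere} we obtain the sphere theorem from
$\pa\cR\simeq\cR\simeq S^{d-1}$. The fundamental group computation, the
Hurewicz theorem, the $h$-cobordism and the separate treatment of low
dimensions in \cite[Sect.\ 6]{KK} are not needed. The equivalence
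$\pa\cR\simeq\cR$, quoted there from \cite{Kn}, is proved here. The only deep
input is the topological Poincar\'e conjecture, which serves only to turn a
homotopy sphere into a sphere. The original proof rests on results of the
same depth, due to Smale, Freedman and Perelman.

The argument for singular potentials in \cite{KK} is set up for $E>\sup V$.
Sect.\ \ref{sect:compl} is a complement, not needed in that setting. It shows
that every non-trapping energy of a singular potential exceeds $\sup V$.

Several ingredients have earlier sources. Homotopies along the flow are used
in \cite{KK}, where the final direction also appears as a fibre coordinate on
the energy surface. A Riemannian relative of Thm.\ \ref{thm:reg} is the
contractibility of non-trapping manifolds with convex boundary, see
Thorbergsson \cite{Th} and \cite{PSU}. The relation between brake orbits and
geodesic chords goes back to Seifert \cite{Se}; see also Gluck and Ziller
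\cite{GZ} and Giamb\`o, Giannoni and Piccione \cite{GGP}. The vector $m$ of
Sect.\ \ref{sect:sing} is the normalization of an auxiliary function in
Knauf's regularization \cite{Kn2}. The rescaling estimate for the Morse index
in Sect.\ \ref{sect:compl} is an idea of Tanaka \cite{Ta}.

%
\section{Long Range Scattering and the Launch Field}\label{sect:LRP}
%
The setting is that of \cite{KK}. A {\em regular} potential belongs to
$C^2(\bR^d,\bR)$. A {\em singular} one has the form
\[
V(q)=-Z\|q\|^{-\alpha}+W(q),\qquad \alpha=\frac{2n}{n+1},
\]
with $Z>0$, $n\in\bN$ and $W\in C^2(\bR^d,\bR)$; we have placed the
singularity at the origin. In both cases $V\to0$ at infinity, and the force
$F:=-\nabla V$ is {\em long range}:
\begin{equation}\label{LR}
\int^\infty\big(\kappa_0(r)+r\kappa_1(r)\big)\,dr<\infty,\qquad
\kappa_j(r):=\sup_{\|q\|\ge r}\|D^jF(q)\|.
\end{equation}
Rescaling time, we assume $E=1/2$, so that the squared speed is $w:=1-2V$.
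We count the singularity as an interior point of $\cR$, and let $\Sigma$ be
the part of the energy surface over $\cR$. It is connected, as $d\ge2$.
Orbits are written $(p(t,x),q(t,x))$ for $x\in\Sigma$, and $\hat q:=q/\|q\|$.

In the singular case the statement of Thm.\ \ref{thm:main} refers to the
regularized flow (see \cite[Sect.\ 4]{KK}, \cite{MG}, \cite{Kn2}). We use
only its defining features: $\Sigma$ contains a $(d-1)$-sphere of collision
states over $q=0$, the flow is $C^1$, $q$ is continuous, and collisions are
isolated on each orbit. Since $d<\dim\Sigma$, collision-free orbits are
dense. In particular the flow remains reversible.

From now on $E$ is non-trapping. For $u\in S^{d-1}$ and non-singular
$q\in\cR$ put
\[
x(u,q):=\big(\sqrt{w(q)}\,u,\,q\big)\in\Sigma .
\]
This map is continuous, also on $\pa\cR$. We first recall two standard facts
(cf.\ \cite[Ch.\ 2]{DG} and \cite[Prop.\ 1]{Kn}).

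\begin{lemma}\label{lem:asy}
\begin{enumerate}
\item
For $\vep\in(0,\frac14]$ there is an $L$ such that the orbit starting at
$x(u,q)$ has $\|p(t)-u\|\le\vep$ for all $t\ge0$, provided that $\|q\|\ge L$
and $\LA u,\hat q\RA\ge-\frac12$.
\item
Every orbit in $\Sigma$ escapes in both time directions. As $t\to\infty$,
both $p(t,x)$ and $q(t,x)/t$ converge, locally uniformly in $x$, to the
{\bf final direction} $p^+(x)\in S^{d-1}$.
\end{enumerate}
\end{lemma}
\Proof
$\bullet$ We have $\|q+tu\|\ge\frac12(\|q\|+t)$. As long as
$\|p-u\|\le\vep$, it follows that $\|q(t)\|\ge\frac14(\|q\|+t)$, and hence
\[
\|p(t)-u\|\le\big|\sqrt{w(q)}-1\big|+4\int_{L/4}^\infty\kappa_0(r)\,dr .
\]
For large $L$ this is smaller than $\vep$, which proves 1).

\bul An orbit which is unbounded in the future meets the open set
\[
\cO_L:=\{(p,q)\in\Sigma\mid \|q\|>L,\ \LA p,q\RA>0\}
\]
for every $L$. By 1) it escapes, as do its neighbours, and the convergence in
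2) is locally uniform. So the orbits escaping in both directions fill a
non-empty open set. As $E$ is non-trapping, all other orbits are bounded.

Suppose that escaping points $x_j$ converge to a point on a bounded orbit,
and enclose that orbit in a large open ball. The orbits of the $x_j$ enter
the ball and stay there for times tending to infinity. A limit of their entry
points stays in the closed ball forever, but by 1) it comes from infinity.
This is excluded. So the open set is closed, and equals $\Sigma$. \qed

In particular $\Sigma$ contains no equilibrium. Thus $\pa\cR$ is a compact
$C^2$ hypersurface on which $w=0$ and $F\ne0$. It is empty exactly if
$\cR=\bR^d$, that is, if $E>\sup V$.

Fix $\theta\in S^{d-1}$ and a trajectory $q_0$ with $\dot q_0(t)\to\theta$ as
$t\to-\infty$. For each {\em impact parameter} $y\in\theta^\perp$ there is a
unique trajectory $q_y$ with $q_y(t)-q_0(t)\to y$ as $t\to-\infty$. It
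depends continuously on $y$, and up to time shifts these are all trajectories
with initial velocity $\theta$ \cite[Thms.\ 2.7.1, 2.7.2]{DG}. Let $P(y)$ be
the final direction of $q_y$, and $P(\infty):=\theta$. By definition
$\deg(E)$ is the degree of
\[
P:\theta^\perp\cup\{\infty\}\to S^{d-1}.
\]
The domain is identified with $S^{d-1}$ by stereographic projection from
$\theta$. This gives the sign used in \cite{KK}.

We now define
\[
a(u,q):=p^+\big(x(u,q)\big)\quad\mbox{and the {\em launch field}}\quad
f(q):=a(\theta,q).
\]
Both are continuous. By Lemma \ref{lem:asy}.1,
\begin{equation}\label{far}
a(u,q)-u\to0\quad\mbox{as }\|q\|\to\infty,\quad
\mbox{uniformly for }\LA u,\hat q\RA\ge-\tfrac12 .
\end{equation}

\begin{prop}\label{prop:launch}
$\deg(E)$ is the degree of $f$ on a large sphere $\|q\|=T$.
\end{prop}
\Proof
$\bullet$ We claim that for large $T$, all $y$ and all $t\le-T$
\begin{equation}\label{near}
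\|q_y(t)-(y+t\theta)\|\le\tfrac13\|y+t\theta\|.
\end{equation}
Choose $T$ with $\|q_0(t)-t\theta\|\le|t|/12$ for $t\le-T$ and
$\int_T^\infty\tau\kappa_1(2\tau/3)\,d\tau\le1/5$. Consider the continuous
curves $z$ on $(-\infty,-T]$ with $\|z-y\|\le\|y\|/4$. For
$\lambda\in[0,1]$ they satisfy
$\|q_0+\lambda z-(\lambda y+t\theta)\|\le\frac13\|\lambda y+t\theta\|$, so
that $\|q_0+\lambda z\|\ge\frac23|t|$. Therefore
\[
z\ \mapsto\ y+\int_{-\infty}^t(t-\tau)\big(F(q_0+z)-F(q_0)\big)\,d\tau
\]
maps this set of curves to itself, with Lipschitz constant $1/5$. The fixed
point is $q_y-q_0$, which proves (\ref{near}). It follows that
\[
\|\dot q_y(-T)-\theta\|\le
\int_T^\infty\kappa_0\big(\tfrac23\max(\tau,\|y\|)\big)\,d\tau .
\]
So for large $T$ the direction $u_y$ of $\dot q_y(-T)$ is never $-\theta$,
and $u_y\to\theta$ as $y\to\infty$.

\bul In $P(y)=a(u_y,q_y(-T))$ we turn $u_y$ into $\theta$ and move $q_y(-T)$
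linearly to $y-T\theta$. By (\ref{near}) the position keeps a norm of at
least $\frac23\|y-T\theta\|$ and an angle of at most $\arcsin\frac13<\pi/6$
with $y-T\theta$. So by (\ref{far}) this homotopy tends uniformly to $\theta$
as $y\to\infty$. Thus $P$ is continuous at $\infty$ and homotopic to
$y\mapsto f(y-T\theta)$.

\bul By (\ref{far}), $f$ tends to $\theta$ at infinity in the half space
$\LA q,\theta\RA\ge-T$. We deform the boundary hyperplane, together with
$\infty$, into the sphere $\|q\|=T$ through the spheres in that half space
which touch it at $-T\theta$. Parametrizing them by stereographic projection
gives the orientation fixed above. \qed

%
\section{The Degree for Regular Potentials}\label{sect:reg}
%
\begin{theorem}\label{thm:reg}
Let $V$ be regular.
\begin{enumerate}
\item If $\pa\cR=\emptyset$, then $\deg(E)=0$.
\item If $\pa\cR\ne\emptyset$, then $\deg(E)=1$, and $f:\cR\to S^{d-1}$ is a
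homotopy equivalence.
\end{enumerate}
\end{theorem}
\Proof
$\bullet$ In case 1) $f$ is defined on all of $\bR^d$, so it has degree zero
on every sphere.

\bul In case 2) we choose the origin outside $\cR$. For large $T$ let
$j:S^{d-1}\to\cR$, $j(\omega):=T\omega$, and let $c$ be the radial retraction
of $\cR$ onto $\cR\cap\{\|q\|\le T\}$. By Lemma \ref{lem:asy}.2 the maps
\[
h_t:\cR\to\cR,\qquad h_t(q):=c\big(q(t,x(\theta,q))\big)\qquad(0\le t<\infty)
\]
converge locally uniformly to $j\circ f$. As $h_0=c\simeq{\rm id}$, we get
$j\circ f\simeq{\rm id}_\cR$. Composing with $q\mapsto\hat q$ shows that $f$
is homotopic to $q\mapsto\hat q$. Hence $f\circ j\simeq{\rm id}_{S^{d-1}}$,
and $\deg(E)=1$ by Prop.\ \ref{prop:launch}. \qed

\begin{remark}\label{rem:one}
Let $d=1$ and $\pa\cR\ne\emptyset$. The smallest and the largest solution of
$V=E$ are regular points of $V$, since otherwise a particle from infinity
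would converge to one of them. So they are distinct and form
$\pa\cR\cong S^0$. Incoming particles are reflected, $P$ is the identity of
$S^0$, and $\deg(E)=1$.
\end{remark}

%
\section{The Degree for Singular Potentials}\label{sect:sing}
%
For $k\in\bZ$, the self-map of $S^{d-1}$ which multiplies the polar angle by
$k$ has the degree
\[
D(k):=\frac{\int_0^{k\pi}\sin^{d-2}\vv\,d\vv}{\int_0^{\pi}\sin^{d-2}\vv\,d\vv}
=\left\{\begin{array}{cl}k&,\ d\mbox{ even}\\
\frac12(1-(-1)^k)&,\ d\mbox{ odd,}\end{array}\right.
\]
as one sees by pulling back the volume form.

\begin{theorem}\label{thm:sing}
If $V$ is singular and $\pa\cR=\emptyset$, then $\deg(E)=D(-n)$.
\end{theorem}
By Thm.\ \ref{thm:compl} below, the hypothesis $\pa\cR=\emptyset$ always
holds.

Near the singularity we write $\omega:=\hat q$ and $u:=p/\|p\|$, and let
$\vv$ be the angle between them. Set
\[
m(u,\omega):=\frac{\sin((n+1)\vv)}{\sin\vv}\,u-\frac{\sin(n\vv)}{\sin\vv}\,\omega .
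\]
The coefficients are polynomials in $\cos\vv=\LA u,\omega\RA$, so $m$ is
smooth. If a plane containing $u$ and $\omega$ is identified with $\bC$, then
$m=u^{n+1}\omega^{-n}$. So $m$ is a unit vector, and
\begin{equation}\label{m:deg}
m(\omega,\omega)=\omega,\qquad \deg m(u,\cdot)=D(-n),\qquad
\deg m(\cdot,\omega)=D(n+1).
\end{equation}

\begin{lemma}\label{lem:exit}
For small $\rho>0$, following each orbit to its first point with
$\|q\|=\rho$ defines a continuous map $\chi$ on
$\Sigma\cap\{\|q\|<\rho\}$. At that point $\LA u,\omega\RA>0$, and
$\|m\circ\chi-m\|\le1$ wherever $q\neq0$.
\end{lemma}
\Proof
$\bullet$ With respect to Euclidean arc length, $q'=u$, and $u'$ is the
component of $\frac12\nabla\log w$ perpendicular to $u$. Since $\alpha\ge1$,
we have $\nabla\log w=-\alpha\,\omega/\|q\|+O(1)$ near $0$. Thus
\[
\omega'=\frac{u-\omega\cos\vv}{\|q\|},\qquad
u'=-\frac n{n+1}\,\frac{\omega-u\cos\vv}{\|q\|}+O(1).
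\]
Without the error term, $\omega$ and $u$ rotate in their common plane with
angular velocities $\sin\vv/\|q\|$ and $\frac n{n+1}\sin\vv/\|q\|$. This
leaves $u^{n+1}\omega^{-n}$ constant. Hence for $0<\|q\|\le\rho$ and small
$\rho$
\[
m'=O(1),\qquad
\LA q,u\RA'=1-\frac n{n+1}\sin^2\vv+O(\|q\|)\ge\frac1{2n+2}.
\]
\bul By the second estimate the first crossing of $\|q\|=\rho$ is
transversal, so $\chi$ is continuous. The same estimate bounds the length of
collision-free arcs in the ball by $4(n+1)\rho$. Along them $m$ therefore
changes by $O(\rho)$. By density this bound on $m\circ\chi-m$ extends to all
orbits. \qed

\noindent{\bf Proof of Theorem \ref{thm:sing}.}
As $f$ is defined on $\bR^d\setminus\{0\}$, Prop.\ \ref{prop:launch} allows
us to compute $\deg(E)$ on the sphere $\|q\|=\rho/2$. Let $u_1,\omega_1$ be
the values of $u,\omega$ at $\chi(x(\theta,\rho\omega/2))$, considered as
functions of $\omega\in S^{d-1}$. Since $\LA u_1,\omega_1\RA>0$, we can turn
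$u_1$ into $\omega_1$. With $\nu(\omega):=a(\omega,\rho\omega)$ this gives
\[
f=a(u_1,\rho\omega_1)\simeq\nu\circ\omega_1\qquad\mbox{and}\qquad
\omega_1\simeq m(u_1,\omega_1)\simeq m(\theta,\cdot),
\]
the last homotopy by Lemma \ref{lem:exit}. Letting the radius in $\nu$ tend
to infinity, (\ref{far}) shows $\nu\simeq{\rm id}$. So $\deg(E)=D(-n)$ by
(\ref{m:deg}). \qed

\begin{remark}
In \cite[Thm.\ 4.3]{KK} this number is also described as the local degree
$e(S)$ of the section $S=x(\theta,\cdot)$ at the singularity. With $p^+$ as
fibre coordinate, as used there, $e(S)$ is the degree of $f$ on a small
sphere. So we have also shown $\deg(E)=e(S)$.
\end{remark}

%
\section{The Boundary of Hill's Region}\label{sect:sphere}
%
\begin{theorem}\label{thm:sphere}
If $V$ is regular and $\pa\cR\neq\emptyset$, then $\pa\cR$ is homeomorphic to
$S^{d-1}$.
\end{theorem}
By Thm.\ \ref{thm:reg} we essentially have to show $\pa\cR\simeq\cR$. For
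short range potentials this is \cite[Thm.\ 3.2]{Kn}. We derive it from a
classical lemma by moving $\pa\cR$ to infinite distance. A {\em chord} of a
hypersurface is a non-constant geodesic segment perpendicular to it at both
ends.

\begin{lemma}\label{lem:chord}
Let $X$ be a connected manifold with a complete $C^2$ metric, and
$Y\ne\emptyset$ a compact $C^2$ hypersurface without chords. Then the
inclusion $Y\to X$ is a homotopy equivalence.
\end{lemma}
\Proof
We use broken geodesics as in \cite[\S16]{Mi}. Slicing $D^k$ into parallel
segments, we represent an element of $\pi_k(X,Y)$, $k\ge1$, by a
$D^{k-1}$-family of paths $[0,1]\to X$ with ends in $Y$, constant over
$\pa D^{k-1}$. We may assume that they have a common Lipschitz constant
$\ell$. Their values at the times $i/N$ define points of
$Y\times X^{N-1}\times Y$ at which
\[
\cE(x_0,\ldots,x_N):=\sum_{i=1}^N{\rm dist}(x_{i-1},x_i)^2\le\ell^2/N .
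\]
On $K:=\{\cE\le2\ell^2/N\}$ all vertices are within distance $\sqrt2\,\ell$
of $Y$, and consecutive ones are within distance $\ell\sqrt{2/N}$ of each
other. So $K$ is compact. For large $N$ its points define broken geodesics,
and our paths are homotopic to their broken versions.

On $K$ the function $\cE$ is $C^2$, and by the first variation formula a
critical point with $\cE>0$ would be a chord. So the negative gradient flow
makes all the paths uniformly as short as we like, fixing the constant ones.
They then lie in a tubular neighbourhood of $Y$. Hence $\pi_k(X,Y)$ is
trivial for all $k\geq1$, and Whitehead's theorem applies. \qed

\noindent{\bf Proof of Theorem \ref{thm:sphere}.}
\bul Let $(p(t,b),q(t,b))$ be the {\em brake orbit} starting at rest at
$b\in\pa\cR$. The map $(b,\tau)\mapsto q(\sqrt\tau,b)$ is $C^1$ up to
$\tau=0$. There its $\tau$-derivative is $F(b)/2$, which is transversal to
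$\pa\cR$. So for some $\delta>0$ the segments $0\le t\le\delta$ of the brake
orbits fibre a collar of $\pa\cR$ in $\cR$. On this collar we define
\[
r(q(t,b)):=\int_0^t\|p(t',b)\|^2\,dt' .
\]
Conservation of energy gives
$\pa_t\LA p,\pa_bq\RA=2\LA p,\pa_bp\RA=\pa_t\pa_br$, and clearly
$\pa_tr=\LA p,\pa_tq\RA$. Hence $\nabla r=p$. So away from $\pa\cR$ the
function $r$ is $C^2$, and $\|\nabla r\|^2=w$.

\bul A brake orbit never returns to $\pa\cR$, since by reversibility it would
then be periodic. By Lemma \ref{lem:asy}.2 the set
$\{q(t,b)\mid t\ge\delta,\ b\in\pa\cR\}$ is closed, so it misses
$\{r\le\vep\}$ for small $\vep>0$. Thus each brake orbit crosses
$Y:=\{r=\vep\}$ exactly once for $t>0$, and does so perpendicularly. In
particular $Y$ is homeomorphic to $\pa\cR$.

\bul Choose a smooth $\lambda>0$ with $\lambda(r)=1$ for $r\ge\vep$ and
$\lambda(r)=1/r$ near $0$. On $X:=\cR\setminus\pa\cR$ consider the metric
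\begin{equation}\label{g}
g:=\lambda(r)^2\,w\,\|dq\|^2 ,
\end{equation}
with $\lambda:=1$ outside the collar. The function $\int_\vep^r\lambda$ has a
$g$-gradient of length one and tends to $-\infty$ at $\pa\cR$. So $g$ is
complete, and the gradient lines of $r$ are geodesics. Outside $\{r<\vep\}$,
$g$ is the Jacobi metric, whose geodesics are the trajectories of energy $E$.

A geodesic leaving $Y$ perpendicularly therefore follows a brake orbit,
either down the collar or out to infinity. In neither case does it return.
So $Y$ has no chords, and by Lemma \ref{lem:chord} and Thm.\ \ref{thm:reg}
\[
\pa\cR\cong Y\simeq X\simeq\cR\simeq S^{d-1}.
\]
\bul A closed differentiable $k$-manifold homotopy equivalent to $S^k$ is
homeomorphic to $S^k$. This is classical for $k\le2$, and due to Perelman for
$k=3$ (see \cite{MT}), Freedman \cite{Fr} for $k=4$ and Smale \cite{Sm} for
$k\ge5$. We apply it to $\pa\cR$. \qed

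%
\section{A Criterion for Trapping by Singular Potentials}\label{sect:compl}
%
This section removes the assumption $E>\sup V$ from Thm.\ \ref{thm:sing}, and
thereby completes the proof of Thm.\ \ref{thm:main}.

\begin{theorem}\label{thm:compl}
If $V$ is singular and $E$ is non-trapping, then $\pa\cR=\emptyset$.
\end{theorem}
\Proof
We assume $\pa\cR\neq\emptyset$ and distinguish two cases, which together
cover all $d\ge2$ and $n\ge1$.

\medskip\noindent{\bf $d$ even or $n$ odd.} Here $D(n+1)\ne\pm1$.

\bul Take $c\notin\cR$ and $\rho$ as in Lemma \ref{lem:exit}. The map
$(q-c)/\|q-c\|$ from $\Sigma$ to $S^{d-1}$ has degree zero on the sphere
$\Delta:=\{x(\omega,\rho\omega/2)\mid\omega\in S^{d-1}\}$. For large $L$ it
restricts to a homotopy equivalence on $\cO_L$, and the flow carries $\Delta$
into $\cO_L$. So $\Delta$ is null-homotopic in $\Sigma$.

\bul Cover $\Sigma$ by $A:=\{\|q\|<\rho\}$ and $A':=\{q\ne0\}$. Then
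$(u,\omega):A\cap A'\to S^{d-1}\times S^{d-1}$ is a homotopy equivalence. By
the Mayer--Vietoris sequence, some $z\in H_{d-1}(A\cap A')$ equals $[\Delta]$
in $A$ and vanishes in $A'$. As $\omega$ is defined on $A'$, $z$ is $k$ times
the class of the $u$-factor, for some $k\in\bZ$. The map $m\circ\chi$ is
defined on $A$ and homotopic to $m$ on $A\cap A'$. Applying it to $[\Delta]$
and to $z$, we get $1=k\,D(n+1)$ from (\ref{m:deg}), a contradiction.

\medskip\noindent{\bf $d\ge3$ and $n\ge2$.}

\bul We construct $Y$ and the metric (\ref{g}) as before, now on
$X:=\cR\setminus(\pa\cR\cup\{0\})$. Again there is no chord, but $g$ is
incomplete at $0$. Choose a smooth $\beta>0$ with $\beta(s)=1$ for $s\ge1$,
$\beta(s)$ proportional to $s^{\alpha-2}$ near $0$, and
$\alpha-2\le s\beta'/\beta\le0$. For small $\eta>0$ the metric
$g_\eta:=\beta(\|q\|/\eta)\,g$ is complete, and every chord for $g_\eta$
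enters the ball $\|q\|<\eta$.

\bul We claim that for small $\eta$ all these chords have Morse index at
least $2(d-2)$, even with fixed ends. Otherwise take counterexamples with
$\eta\to0$, and dilate each so that its minimal distance from $0$ is one.
Along a subsequence, the dilated metrics converge up to constant factors,
locally in $C^2$ on $\bR^d\setminus\{0\}$, to $v(\|q\|)\,\|dq\|^2$. Here
$v(s)=s^{-2}$, or $v(s)=s^{-\alpha}\beta(s_0s)$ with $s_0\in(0,1]$. In both
cases
\[
\mu:=1+\frac{s\,v'(s)}{2v(s)}\in\Big[0,\frac1{n+1}\Big].
\]
We parametrize the chords by Euclidean arc length $\sigma$, measured from a
point of minimal distance. A subsequence converges to a planar geodesic in
$\|q\|\ge1$, defined for all $\sigma\in\bR$. Its polar angle $\vartheta$ and
the angle $\vv$ between $u$ and $\omega$ obey
\[
\vartheta'=\frac{\sin\vv}{\|q\|},\qquad \vv'=-\mu\,\vartheta',\qquad
\vv(0)=\frac\pi2 .
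\]
Since $\vv$ is monotone and $\|q\|\le1+|\sigma|$, for $\sigma\to\infty$
either $\vartheta$ is unbounded or $\vv\to0$. Either way $\vartheta$ grows by
at least $(n+1)\pi/2$. The same holds for $\sigma<0$.

As $n\geq2$, some compact arc thus sweeps out an angle greater than $2\pi$.
Rotations about the line through $0$ and its initial point give $d-2$
independent Jacobi fields, vanishing initially and after the angles $\pi$ and
$2\pi$. By the Morse index theorem \cite[Thm.\ 15.1]{Mi} the arc has index at
least $2(d-2)$. This bound persists under $C^2$-small changes of metric and
geodesic, which proves the claim.

\bul We repeat the proof of Lemma \ref{lem:chord} for $g_\eta$ and $k=d-1$.
Now the critical points with $\cE>0$ have index at least $2(d-2)\ge d-1$. The
same bound holds, above any given small positive level, for a Morse function
sufficiently $C^2$-close to $\cE$ on $K$ (cf.\ \cite[\S22]{Mi}). Its sublevel
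sets then change only by attaching cells of dimension at least $d-1$. So our
$(d-2)$-parameter family can still be pushed down to short paths, and
$\pi_{d-1}(X,Y)$ is trivial.

Hence a small sphere around $0$ is homotopic in $X$ to a map into $Y$. But
$0$ can be joined to infinity in the complement of $Y$, so such a map has
winding number zero about $0$. This is a contradiction. \qed

\end{document}
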